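\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The non-symmetric Poisson operad]{The non-symmetric Poisson operad has only Hochschild relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We filter the homology of the little $n$-discs operad by the powers of the ideal of the bracket, and show that the associated graded non-symmetric operad is free relative to the product. In top degree this is the theorem of Salvatore and Tauraso that $Lie$ is free. We then describe the generators of the minimal model in all arities. Rationally the relations, and the syzygies of each order, form a copy of the homology of the double delooping of the space of long knots modulo immersions.
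\end{abstract}

\maketitle

\section{Introduction}

Let $D_n$ be the little $n$-discs operad, $n\geq2$, and let $R$ be a commutative ring. By the work of F.~Cohen, $\PP=H_*(D_n;R)$ is the operad of Poisson algebras with a product $\mu$ of degree $0$ and a bracket of degree $n-1$; see \cite{Sinha}. The module $\PP(k)$ is free of rank $k!$. We call the number of brackets the \emph{weight}, and indicate it by a subscript $m$. Unless otherwise stated, operads are non-symmetric and have no operations of arity $0$. This part of the structure of $\PP$ suffices to compute the rational homology of spaces of long knots \cite{LTV}.

The top components $\PP_{k-1}(k)$ form a suspension of $Lie$, which Salvatore and Tauraso proved to be free \cite{ST}. Freeness was later established for the pre-Lie operad \cite{BL}, for operads with a suitable Gr\"obner basis \cite{Dot}, and for the gravity operad \cite{AP,DV}, which for $n=2$ lies between the top components and $\PP$. The whole of $\PP$ is not free. Salvatore computed its minimal model up to arity $4$, for $n=2$ and $R=\mathbb F_2$ \cite{Sal}. Here we treat all arities.

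Let $I\subset\PP$ be the ideal of elements of positive weight, so that $\PP/I$ is the associative operad $As$. Let $I^r$ be the span of the composites with at least $r$ factors in $I$, and put $M=I/I^2$. Composition with $\mu$ gives cofaces $M(k)\to M(k+1)$,
$$d^0x=\mu\circ_2x,\qquad d^ix=x\circ_i\mu\quad(1\le i\le k),\qquad d^{k+1}x=\mu\circ_1x .$$
The Hochschild differential is $\delta=\sum(-1)^id^i$, and we write $H^j(M)$ for its cohomology in arity $j$. The \emph{free operad on $M$ relative to $As$}, denoted $\TT(M)$, is generated by $\mu$ and $M$ subject only to associativity and the three formulas above. Our main result is the following.

\begin{Thm}\label{main}
For every $R$ and every $n\ge2$ the canonical map
$$\TT(M)\longrightarrow\gr\PP=\bigoplus_{r\geq0}I^r/I^{r+1}$$
is an isomorphism. The module $M(k)$ is free, with a basis indexed by the prime graphs on $k$ vertices of Definition \ref{adm}.
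\end{Thm}

The product cannot occur in top weight, so this contains the freeness of $Lie$. The passage to $\gr\PP$ is necessary: for no $n$ is $\PP$ itself isomorphic to $\TT(M)$ over $\Q$ (Proposition \ref{sharp}).

We prove Theorem \ref{main} in section 2. Our graphs extend the chord diagrams of \cite{ST}. Their forbidden configurations are of the kind used by Alm and Petersen \cite{AP}, and the use of leading terms is in the spirit of \cite{Dot}.

In section 3 we take $R$ to be a field and study the minimal model of $\PP$. Its space of generators is a sum $\bigoplus_{i\ge0}W^i$, where $W^0$ gives the minimal generators of $\PP$, $W^1$ the minimal relations, and the other $W^i$ the higher syzygies.

\begin{Thm}\label{model}
Over a field, $\PP$ has a minimal presentation with generators $\mu,y_a,z_b$, whose only relations are associativity and one relation $\delta z_b=q_b$ for each $b$. Every term of $q_b$ involves at least two generators other than $\mu$, and the $z_b$ represent a basis of $H^*(M)$. Moreover
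$$W^i_m(k)\cong H^{k-i}(M_m)\qquad\text{for all }i,m\geq1 .$$
\end{Thm}

Thus the syzygies of every order repeat the relations, with a shift in arity. In section 4 we identify them rationally. Let $X_n$ be the derived space of operad maps from $As$ to $D_n$. For $n\ge4$, the space $\Omega^2X_n$ is the space of long knots in $\mathbb R^n$ modulo immersions \cite{DH,Tur}.

\begin{Thm}\label{knots}
Let $R=\Q$ and $n\geq4$. For each $i\ge1$ there is an isomorphism $W^i\cong H_*(X_n;\Q)$, which places $W^i_m(k)$ in degree $m(n-1)+2+i-k$.
\end{Thm}

Up to regrading $\PP$ depends only on the parity of $n$, so this also describes the relations for $n=2,3$. We make no such claim in positive characteristic.

In section 5 we count. A minimal relation of weight $m\ge1$ has arity between $m+2$ and $2m+1$. For $n$ odd, those of arity $2m+1$ are counted by primitive Vassiliev invariants. For $n$ even, those of arity $m+2$ are counted by polynomial functions on Drinfeld associators. (A related connection between associators and non-symmetric operads was found by Alm \cite{Alm}.) The generators have asymptotic density $1/e^2$, compared with $1/e$ for $Lie$ \cite{ST}.

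\section{Proof of the main theorem}

We work over $\Z$. A \emph{graph} is a simple graph on the vertices $1,\dots,k$. We identify the edge joining $a<b$ with the interval of integers $[a,b]$. We use the following standard facts \cite{Sinha}.

\begin{enumerate}
\item[(a)] The dual of $\PP(k)$ is an algebra generated by classes $\omega_E$ of square zero, one for each possible edge $E$. If $E_0,\dots,E_s$ form a cycle, then $\sum_t\pm\prod_{u\ne t}\omega_{E_u}=0$. We write $\omega_G$ for the product over the edges of $G$.
\item[(b)] In a composite $x\circ_iy$, let $J$ be the interval of inputs of $y$, and let $\pi$ be the monotone surjection collapsing $J$ to $i$. Then
$\langle\omega_G,x\circ_iy\rangle=\pm\langle\omega_{G'},x\rangle\langle\omega_{G''},y\rangle$.
Here $G''$ consists of the edges inside $J$, and $G'$ of the images under $\pi$ of the others. The pairing is zero if two of these images coincide.
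\item[(c)] Let $p$ be a product of iterated brackets. Send each edge of $G$ to the innermost bracket containing both its ends. If this defines a bijection from edges to brackets, then $\langle\omega_G,p\rangle=\pm1$. Otherwise the pairing is zero.
\end{enumerate}

Put $[a,b]\prec[a',b']$ if $a'<a$, or if $a'=a$ and $b<b'$. This total order refines inclusion. For graphs, put $G\prec G'$ if the largest edge of their symmetric difference belongs to $G'$. An element $x$ has \emph{leading graph} $G$ if $\langle\omega_G,x\rangle=\pm1$ and $\langle\omega_{G'},x\rangle=0$ for all $G'\succ G$.

With $J$ and $\pi$ as in (b), let $G_1\circ_iG_2$ consist of a copy of $G_2$ on $J$ and of the intervals $\pi^{-1}(E)$, for $E$ an edge of $G_1$. This makes graphs into an operad of sets. The composition is strictly increasing in each variable.

\begin{lem}\label{lead}
If $x$ and $y$ have leading graphs $G_1$ and $G_2$, then $x\circ_iy$ has leading graph $G_1\circ_iG_2$.
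\end{lem}
\begin{proof}
By (b) the pairing with $\omega_{G_1\circ_iG_2}$ is $\pm1$. If the pairing with $\omega_G$ is non-zero, then $G'\preceq G_1$ and $G''\preceq G_2$. Since $E\subset\pi^{-1}\pi(E)$, we get $G\preceq G'\circ_iG''\preceq G_1\circ_iG_2$.
\end{proof}

Two intervals \emph{cross} if they meet and neither contains the other. An interval $J\subset[1,k]$ is \emph{proper} if $2\le|J|<k$.

\begin{defi}\label{adm}
An interval is \emph{pinched} in $G$ if it is the intersection of two crossing edges. The graph $G$ is \emph{admissible} if no singleton and no edge is pinched. A \emph{block} of an admissible graph is a proper interval that crosses no edge and is not pinched. A block is \emph{dividing} if it contains some of the edges but not all. An admissible graph with at least one edge is \emph{composite} if it has a dividing block, and \emph{prime} otherwise.
\end{defi}

For example the graph with edges $[1,3],[2,4]$ is prime. The only proper interval crossing neither edge is $[2,3]$, which is pinched.

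\begin{prop}\label{basis}
Every admissible graph $G$ is the leading graph of a homogeneous element $b_G$. Any choice of such elements is a basis of $\PP(k)$. An element with leading graph $G$ equals $\pm b_G$ plus a combination of the $b_{G'}$ with $G'\prec G$.
\end{prop}
\begin{proof}
Suppose first that $G$ is connected and has an edge. Two edges with a common end are nested, since that end is not pinched. Let $E_0$ be an edge maximal for inclusion, and let $E_0,E_1,\dots$ be a walk without backtracking. Then $E_1\subsetneq E_0$. Moreover $E_s\subsetneq E_{s-1}$ implies $E_{s+1}\subsetneq E_s$, since otherwise $E_s=E_{s-1}\cap E_{s+1}$ would be pinched. Hence $E_0$ contains all the edges and lies on no cycle. Removing it leaves two connected admissible graphs on smaller ordered sets. We define the word of $G$ recursively as the bracket of their words, the word of a single vertex $a$ being $x_a$.

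For general $G$ take the product of the words of the components. Each bracket corresponds to the edge of $G$ joining its smallest and largest index. By (c) the leading graph is $G$.

A non-admissible graph $G$ has edges $[a',b]$ and $[a,b']$ with $a'<a\le b<b'$, where either $a=b$ or $[a,b]$ is an edge. These two or three edges form a cycle with the larger interval $[a',b']$. By (a), $\omega_G$ is a combination of classes $\omega_{G'}$ with $G'\succ G$. So the classes of admissible graphs span the dual of $\PP(k)$. Their pairing with the $b_G$ is triangular with $\pm1$ on the diagonal, and the remaining assertions follow.
\end{proof}

A \emph{tree} on $k$ leaves is a set $T$ of pairwise non-crossing proper intervals. Its vertices are the members of $T$ and the root $[1,k]$. We write $|v|$ for the number of inputs of $v$ in the associated planar tree.

\begin{lem}\label{cut}
Composition along $T$ is a bijection from the families $(G_v)$ of admissible graphs, with $G_v$ on $|v|$ vertices, to the admissible graphs $G$ for which all members of $T$ are blocks. The blocks of the \emph{pieces} $G_v$ correspond to the blocks of $G$ that are not in $T$ and cross no member of $T$.
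\end{lem}
\begin{proof}
By induction we may assume $T=\{J\}$. A graph has the form $G_1\circ_iG_2$ exactly when no edge crosses $J$, and then $G_1,G_2$ are unique. Two crossing edges come both from $G_1$ or both from $G_2$. So the pinched intervals of $G$ are those of $G_2$ and the preimages under $\pi$ of those of $G_1$. An interval $A$ is a singleton or an edge of $G_1$ if and only if $\pi^{-1}(A)$ is a singleton, an edge of $G$, or $J$. Thus $G_1$ and $G_2$ are admissible if and only if $G$ is admissible and $J$ is not pinched. The same description of the pinched intervals gives the assertion on blocks.
\end{proof}

A member of $T$ contains all the edges coming from $G_v$ if it contains $v$, and none of them otherwise. Hence $T$ has a dividing member if and only if at least two pieces have edges.

\begin{lem}\label{central}
A composite graph has a dividing block that crosses no other block.
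\end{lem}
\begin{proof}
Let $J$ be a minimal dividing block, and suppose that a block $J'$ crosses it. No edge crosses $J$ or $J'$. So an edge meeting $J$ lies in $J\cap J'$, or lies in $J\setminus J'$, or contains $J\cup J'$. One of the intervals $J\cap J'$ and $J\setminus J'$ contains an edge; call it $A$. No edge crosses $A$. Every edge strictly containing $A$ contains $J\cup J'$, so $A$ is not pinched. Thus $A$ is a smaller dividing block, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $G$ without edges let $b_G$ be the iterated product. For $G$ composite we can choose $b_G\in I^2$, by Lemmas \ref{lead} and \ref{cut}. Then $M$ is spanned by the classes of the $b_G$ with $G$ prime.

A \emph{factorization} of an admissible graph $G$ is a tree $T$ of blocks none of whose pieces is composite. Every tree of blocks extends to a factorization. Composing the $b_{G_v}$ along $T$ in $\TT(M)$ gives an element $t(G,T)$, and these elements span $\TT(M)$. We claim that, up to sign and modulo the elements $t(G',T')$ with $G'\prec G$, the element $t(G,T)$ does not depend on $T$. We use induction on the arity.

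If $G$ has no edges, this is associativity. If $G$ is prime, exactly one piece has edges. So $t(G,T)$ is the class in $M$ of the corresponding composite in $\PP$, which has leading graph $G$. By Proposition \ref{basis} it is congruent to $\pm t(G,\emptyset)$.

Let $G$ be composite. If two factorizations share a block, we cut along it. The inductive hypothesis and the monotonicity of composition show that they give congruent elements up to sign. Let $J$ be the block of Lemma \ref{central}. Any factorization contains some block $J'$, and $\{J,J'\}$ extends to a factorization. So every factorization shares a block with one that contains $J$. This proves the claim.

Therefore $\TT(M)(k)$ is spanned by one element for each admissible graph, that is by $k!$ elements. It maps onto $\gr\PP(k)$, which has rank $k!$. So the map is an isomorphism and these elements form a basis. In particular the $b_G$ with $G$ prime give a basis of $M$, and those with $G$ composite form a basis of $I^2$. Since $\gr\PP$ is free over $\Z$, the filtration commutes with extension of scalars. So does $\TT$, and the theorem follows for every $R$.
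\end{proof}

\section{The minimal model}

In this section $R$ is a field. Fix $k\ge2$. A \emph{diagram} $\cA$ assigns a vector space to each tree on $k$ leaves, with compatible maps $\cA(T)\to\cA(T')$ for $T'\subset T$. Let $B(\cA)$ be the complex with
$$B_i(\cA)=\bigoplus_{|T|=i}\cA(T),$$
whose differential is the alternating sum of the maps removing one interval. The trees are the simplices of a sphere of dimension $k-3$, dual to the boundary of the associahedron. So for the constant diagram $R$, the homology is $R$ in degree $k-2$.

For the diagram $\PP(T)=\bigotimes_v\PP(|v|)$ we obtain the bar construction of $\PP$ in arity $k$. Hence $W^i(k)\cong H_iB(\PP)$; see \cite{LV}. In weight $0$ this diagram is constant.

Associate to a proper interval $[a,b]$ the diagonal $\{a-1,b\}$ of the polygon with vertices $0,\dots,k$. A tree becomes a dissection, and a vertex $v$ becomes a cell with $|v|+1$ corners. Let $V$ be a cosimplicial vector space that is \emph{reduced}, meaning $V(0)=V(1)=0$. The inclusions between the sets of corners make
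$$\wt V(T)=\bigoplus_vV(|v|)$$
into a diagram. This applies to $M$. Indeed, substituting the unit of a Poisson algebra for a variable gives codegeneracies on $I$, and these preserve $I^2$ because $I(1)=0$.

\begin{prop}\label{linear}
For $m\ge1$ there is a quasi-isomorphism $B(\PP)_m\to B(\wt M_m)$.
\end{prop}
\begin{proof}
Let $\cD(T)\subset\PP(T)$ be spanned by the tensors with at least two factors in $I$, or with a factor in $I^2$. In positive weight $\PP(T)/\cD(T)=\wt M(T)$. We must show that $B(\cD)$ is acyclic.

By Lemma \ref{cut}, the basis $\bigotimes_vb_{G_v}$ of $\PP(T)$ is indexed by the admissible graphs $G$ for which $T$ consists of blocks. If two pieces have edges, or some piece is composite, then $G$ is composite. Conversely, if $G$ is composite and only one piece has edges, the block of Lemma \ref{central} gives a dividing block of that piece. So the basis of $\cD(T)$ is indexed by the composite $G$.

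The basis tensor indexed by $G$ maps to an element of $\PP(k)$ with leading graph $G$. Normalize its sign so that it pairs to $1$ with $\omega_G$. The maps of the diagram then preserve basis tensors modulo smaller graphs. So $B(\cD)$ has a finite filtration with one quotient for each composite $G$. This quotient is the augmented chain complex of the simplicial complex of trees of blocks of $G$, which is a cone by Lemma \ref{central}.
\end{proof}

A \emph{figure} is a subset $S\subset\{0,\dots,k\}$ that is a diagonal or has at least three points. A diagonal \emph{separates} $S$ if there are points of $S$ strictly on both of its sides. Let $U_S$ be the subdiagram of the constant diagram with $U_S(T)=R$ if no diagonal of $T$ separates $S$, and $U_S(T)=0$ otherwise. The first case occurs exactly when $S$ lies in a cell of $T$.

\begin{lem}\label{figures}
If the figures $S_1,\dots,S_r$, $r\ge1$, do not cover $\{0,\dots,k\}$, then $B(U_{S_1}\otimes\dots\otimes U_{S_r})$ is acyclic.
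\end{lem}
\begin{proof}
Call a diagonal allowed if it separates no $S_a$. It suffices to find an allowed diagonal that crosses no other, since the dissections by allowed diagonals then form a cone.

Let $z$ be an uncovered vertex. Consider the arcs of the polygon that avoid $z$, contain some $S_a$, and whose ends form an allowed diagonal. The complement of $z$ is such an arc. Choose a minimal one, with ends $x,y$.

Suppose that an allowed diagonal $d$ crosses $\{x,y\}$, and let $u$ be its end inside the arc. A figure $S_a$ contained in the arc lies on one side of $u$, say in the subarc from $x$ to $u$. Then $\{x,u\}$ is a diagonal. Any $S_b$ with a point strictly between $x$ and $u$ lies in this subarc, because neither $\{x,y\}$ nor $d$ separates it. So $\{x,u\}$ is allowed, contrary to minimality.
\end{proof}

Let $F_j(l)$ be the space of oriented $j$-chains of the simplex with vertices $0,\dots,l$, and put $Z_j=F_j/\partial F_{j+1}$. There are exact sequences of cosimplicial vector spaces
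\begin{equation}\label{ses}
0\to Z_{j+1}\to F_j\to Z_j\to0 .
\end{equation}
The normalized complex $N^*Z_j$ is $R$ in degree $j$, and $N^*F_j$ is an isomorphism $R\to R$ in degrees $j,j+1$. By the Dold--Kan correspondence, a reduced $V$ is a sum of copies of $F_j$ and $Z_j$ with $j\ge2$, and $Z_j$ occurs $\dim H^j(V)$ times. We have
\begin{equation}\label{dec}
\wt F_j\cong\bigoplus_{|S|=j+1}U_S\quad(j\ge2),\qquad\quad
\wt Z_2\cong R\oplus\bigoplus_{S\text{ diagonal}}U_S .
\end{equation}
The first formula holds because two cells share at most two corners. For the second, identify $Z_2$ with the $1$-cycles. The cells are glued one at a time along single segments, so $\wt Z_2(T)$ is the space of $1$-cycles supported on the segments that lie in a cell. The sides $\{a-1,a\}$ form a spanning tree. Hence such a cycle is freely determined by its coefficients on $\{0,k\}$ and on the diagonals that lie in a cell.

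\begin{proof}[Proof of Theorem \ref{model}]
By \eqref{dec} and Lemma \ref{figures}, $B(\wt F_j)$ is acyclic for $j<k$, and $B(\wt Z_2)$ has homology $R$ in degree $k-2$. By \eqref{ses}, $B(\wt Z_j)$ has homology $R$ in degree $k-j$ for $2\le j\le k$. The complex $B(\wt F_k)$ is $R$ in degree $0$, and $\wt F_j=\wt Z_j=0$ for $j>k$. Decompose each $M_m$ and apply Proposition \ref{linear}. This gives the formula for $W^i_m(k)$. It also shows that $\dim W^0_m(k)$ is the number of summands $F_k$ and $Z_k$ of $M_m$.

Under the cofaces, $F_j$ is freely generated by one element of arity $j$, and $Z_j$ is generated by one element $z$ of arity $j$ with the single relation $\delta z=0$. So $\TT(M)$ is generated by $\mu$, an element $y_a$ for each summand $F_j$, and an element $z_b$ for each summand $Z_j$. Its relations are associativity and $\delta z_b=0$.

Lift these generators to $\PP$. The lifts generate $\PP$, and $\delta z_b\in I^2$ gives a relation $\delta z_b=q_b$ of the stated form. The operad with this presentation maps onto $\PP$. Filter it by the number of generators other than $\mu$. The associated graded operad is a quotient of $\TT(M)$, so it has dimension at most $k!$ in arity $k$. Hence we have a presentation of $\PP$. It is minimal, since it has $\dim W^0(k)$ generators and $\dim W^1(k)$ relations in arity $k$.
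\end{proof}

For example, there are $\binom k2$ prime graphs with one edge and $\binom k4$ with two. So $M_1=Z_2$ and $M_2=Z_4$, with generators $[x_1,x_2]$ and $[x_1,x_3][x_2,x_4]$. They give one relation in arity $3$ and one in arity $5$. Up to arity $4$ this agrees with \cite{Sal}.

\section{Relations and long knots}

From now on $R=\Q$, unless otherwise stated. Let $\ft(k)$ be the graded Drinfeld--Kohno Lie algebra. It has generators $t_{ab}=(-1)^nt_{ba}$ of degree $n-2$ and weight $1$, and relations
$$[t_{ab},t_{cd}]=0,\qquad[t_{ab},t_{ac}+t_{bc}]=0$$
for distinct indices. These Lie algebras form a reduced cosimplicial object. They also form an operad with respect to the direct sum, whose compositions are the maps of the diagram $\wt\ft$.

Write $C$ for Chevalley--Eilenberg chains. There is a weight preserving quasi-isomorphism of operads $\PP\to C(\ft)$ \cite[II.14.1]{Fr}. A non-zero Lie monomial of weight $m$ involves at most $m+1$ indices, so
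\begin{equation}\label{range}
N^j\ft_m=0\quad\text{for }j>m+1 .
\end{equation}
Similarly $N^jM_m=0$ for $j>2m$, since $m$ brackets involve at most $2m$ variables.

Let $K_k$ be the nerve of the poset of trees on $k$ leaves, a triangulated associahedron. The trees containing $T$ span a face $K_T=\prod_vK_{|v|}$ of dimension $k-2-|T|$. Let $\Omega$ denote polynomial differential forms, with $p$-forms in homological degree $-p$. For a diagram $\cA$, let $\Gamma(\cA)$ be the complex of families $\alpha_T\in\Omega(K_T)\otimes\cA(T)$ such that, for $T'\subset T$, the restriction of $\alpha_{T'}$ to $K_T$ is the image of $\alpha_T$.

Forms extend from the boundary of a face to the face. So filtering $\Gamma(\cA)$ by the dimension of faces gives the quotients $\Omega(K_T,\partial K_T)\otimes\cA(T)$. It follows that $\Gamma$ is exact. It also follows that integration is a quasi-isomorphism from $\Gamma(\cA)$ to $B(\cA)$, sending $p$-forms to $B_{k-2-p}$. The advantage of $\Gamma$ is that forms can be multiplied.

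We say that a reduced cosimplicial vector space has \emph{order at most $j$} if its normalization is finite dimensional and vanishes above degree $j$.

\begin{lem}\label{kunneth}
If $V_a$ has order at most $j_a$ and $j_1+\dots+j_r\le k$, then the product
$$\Gamma(\wt V_1)\otimes\dots\otimes\Gamma(\wt V_r)\to\Gamma(\wt V_1\otimes\dots\otimes\wt V_r)$$
is a quasi-isomorphism.
\end{lem}
\begin{proof}
Both sides are exact in each diagram. By \eqref{ses}, \eqref{dec} and the five lemma, we may replace each $\wt V_a$ by the constant diagram or by some $U_S$ with $|S|\le j_a$. If all factors are constant, the homology of both sides is spanned by $1$. Otherwise both sides are acyclic by Lemma \ref{figures}, because the figures cover at most $k$ of the $k+1$ vertices.
\end{proof}

We now let $k$ vary. Let $\Lambda(V)$ be the complex of sequences $\alpha_k\in\Omega(K_k)\otimes V(k)$, $k\ge2$, such that the restriction of $\alpha_k$ to each face $K_T$ is the image of
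$$\alpha_T=\sum_v\mathrm{pr}_v^*\,\alpha_{|v|}\in\Omega(K_T)\otimes\wt V(T).$$
For each $k$ the forms $\alpha_T$ define a map $\Lambda(V)\to\Gamma(\wt V)$.

\begin{lem}\label{lambda}
Integration over $K_{p+2}$ identifies the cohomology of $\Lambda(V)$ in form degree $p$ with $H^{p+2}(V)$. If $V$ has order at most $k$, then $\Lambda(V)\to\Gamma(\wt V)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $\alpha$ have form degree $l-3$. On a facet $K_a\times K_b$ of $K_l$, the pullback of $\alpha_a$ has integral zero unless $b=2$, and that of $\alpha_b$ has integral zero unless $a=2$. The remaining terms give the cofaces of $\int\alpha_{l-1}$, with the alternating signs of the Stasheff identities. By Stokes' formula, integration is a chain map to $(V,\pm\delta)$.

Truncating the sequences expresses $\Lambda(V)$ as the limit of a tower of surjections, with kernels $\Omega(K_l,\partial K_l)\otimes V(l)$. Integration is a quasi-isomorphism from this kernel to $V(l)$. This proves the first assertion, and shows that $\Lambda$ is exact.

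For the second assertion it suffices, by \eqref{ses}, to treat $F_j$ with $j<k$, and $Z_2$. For $F_j$ both sides are acyclic. For $Z_2$ both have one-dimensional cohomology, in form degree $0$. A non-zero closed element of the source in this degree has $\alpha_2\ne0$. So its image is non-zero at every binary tree.
\end{proof}

The sum $L=\bigoplus_m\Lambda(\ft_m)$ is a differential graded Lie algebra under the termwise bracket.

\begin{prop}\label{CE}
For all $n\ge2$ and $m\ge1$, the space $H^j(M_m)$ is isomorphic to the homology of $C(L)$ in weight $m$ and degree $m(n-1)+2-j$.
\end{prop}
\begin{proof}
Choose $k>2m$ and consider, in weight $m$, the chain maps
$$C(L)\longrightarrow C(\Gamma(\wt\ft))\longrightarrow\Gamma(C(\wt\ft))\longleftarrow\Gamma(\PP).$$
The first is a quasi-isomorphism by Lemma \ref{lambda} and \eqref{range}. The second multiplies forms. Filter it by word length. In length $r$ we get the coinvariants under the symmetric group of a sum of maps as in Lemma \ref{kunneth}, with $\sum j_a=\sum(m_a+1)\le2m$. So it is a quasi-isomorphism. The third is a quasi-isomorphism because $C(\wt\ft(T))=\bigotimes_vC(\ft(|v|))$.

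Finally $H_iB(\PP)_m\cong H^{k-i}(M_m)$ by Theorem \ref{model}; for $i=0$ both sides vanish, since $k>2m$. In $\Gamma(\PP)$ this space lies in degree $m(n-1)-(k-2-i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
By Theorem \ref{model} and Proposition \ref{CE}, it suffices to show that $L$ is a Quillen model of $X_n$. The weight $0$ part of $W^i$ accounts for $H_0$.

We use three known results. First, derived spaces of symmetric operad maps from $D_1$ to $D_n$, or to its rationalization $D_n^\Q$, are unchanged when arity $0$ is omitted \cite{HKK}. Thus $X_n\simeq\Map^h(D_1,D_n)$ by adjunction. Second, for $n\ge4$ the spaces $\Map^h(D_1,D_n)$ and $\Map^h(D_1,D_n^\Q)$ are simply connected and rationally equivalent \cite{FTW}. Third, $D_n^\Q$ is equivalent as an operad to the Maurer--Cartan nerve $\MC_\bullet(\ft)$ \cite{FW}, \cite[II.14]{Fr}. The $K_k$ form a cofibrant resolution $K$ of $As$. So $X_n$ is rationally equivalent to the space of operad maps $K\to\MC_\bullet(\ft)$.

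This space is the limit of a tower whose $k$-th map is a pullback of the fibration
$$\Map(K_k,\MC_\bullet\ft(k))\to\Map(\partial K_k,\MC_\bullet\ft(k)).$$
The truncations of $L$ form a tower whose $k$-th map is a pullback of the surjection
$$\Omega(K_k)\otimes\ft(k)\to\Omega(\partial K_k)\otimes\ft(k).$$
The nerve preserves pullbacks and takes surjections to fibrations. For a finite simplicial set $Y$, the natural map $\MC_\bullet(\Omega(Y)\otimes\ft(k))\to\Map(Y,\MC_\bullet\ft(k))$ is a weak equivalence \cite{Ber}. By induction, the nerve of the second tower maps to the first by a levelwise weak equivalence. So our space is equivalent to the nerve of the complete Lie algebra $\prod_m\Lambda(\ft_m)$.

By Lemma \ref{lambda} and \eqref{range}, the homology of $\Lambda(\ft_m)$ is finite dimensional and lies in degrees at least $m(n-3)+1$. Hence $L$ is quasi-isomorphic to this product, and its homology is of finite type and positively graded. Therefore $L$ is a Quillen model of $X_n$.
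\end{proof}

\section{Counting generators and relations}

\begin{cor}
Over any field, $\dim W^0(k)/k!=e^{-2}+O(1/k)$.
\end{cor}
\begin{proof}
Put $\chi_k=\sum_i(-1)^i\dim W^i(k)$. Taking Euler characteristics in the minimal model shows that $x-\sum\chi_kx^k$ is the compositional inverse of $\sum_{k\ge1} k!\,x^k$. By \cite{AAK}, $\chi_k$ differs by $\pm2$ from the number of simple permutations when $k\geq4$, and $\chi_k/k!=e^{-2}+O(1/k)$. By Theorem \ref{model} the terms with $i\ge1$ contribute at most $1+\sum_{j<k}j!=O((k-1)!)$.
\end{proof}

We return to $R=\Q$. The space $H^j(M_m)$ vanishes unless $m+1\le j\le2m$, and we examine the two ends of this range. By homotopy transfer, $C(L)$ can be replaced by the symmetric coalgebra on the suspension of $H(L)$, with a differential that lowers word length. Under Proposition \ref{CE}, a product of classes in $H^{j_a}(\ft_{m_a})$, $1\le a\le r$, has indices
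\begin{equation}\label{index}
m=\sum m_a,\qquad j=m+2+\sum(j_a-3).
\end{equation}

\begin{cor}
For $m\geq1$ we have $W^1_m(2m+1)\cong H^{m+1}(\ft_m)$. For $n$ odd and $m\ge2$, its dimension is the number of independent primitive Vassiliev invariants of order $m$.
\end{cor}
\begin{proof}
By \eqref{range} and \eqref{index}, $j\le2m+2-2r$. So only words of length one occur for $j\ge2m-1$, which gives the isomorphism. For $n$ odd, Conant \cite{Con} identified $H^{m+1}(\ft_m)$ with the primitive part of degree $m$ of the algebra of chord diagrams.
\end{proof}

For the other end, let $L'$ be the kernel of the map $L\to\ft(2)$, $\alpha\mapsto\alpha_2$. The Lie algebra $\ft(2)$ is free on $t_{12}$. The constant forms $c_k=\sum_{a<b}t_{ab}$ define a cycle $c\in L$ lifting $t_{12}$. Hence $L=L'\rtimes\ft(2)$ and $H(L')=\bigoplus_{j\ge3}H^j(\ft)$.

Call $m(n-2)-q$ the \emph{excess} of a Chevalley--Eilenberg chain of weight $m$ and degree $q$. For the product in \eqref{index} it equals $\sum(j_a-3)$. So the homology of $C(L')$ has non-negative excess. Its part $A$ of excess $0$ contains $H^3(\ft)$, as the words of length one. The Hochschild--Serre spectral sequence of $L'\subset L$ has two columns, the cokernel and the kernel of the action of $c$. The second is shifted by $1$ in weight and by $-1$ in excess. Taking excess $-1$ gives
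\begin{equation}\label{wang}
H^{m+1}(M_m)\cong\ker(c\colon A_{m-1}\to A_m).
\end{equation}

Let $\grt$ be the Grothendieck--Teichm\"uller Lie algebra \cite{Dri}, graded by weight.

\begin{Thm}
For $n$ even,
$$\sum_{m\ge1}\dim W^1_m(m+2)\,x^{m-1}=\frac1{1-x^2}\sum_{m\ge0}\dim\Sym(\grt)_m\,x^m .$$
\end{Thm}
\begin{proof}
We may take $n=2$ and extend scalars to $\mathbb C$. The element $c$ is central, so by \eqref{wang} the left side is the Hilbert series of $A$. In $\ft(3)$ there are no non-zero coboundaries, and the cocycles are the solutions of the linearized pentagon equation. Furusho \cite{Fur} proved that these form $\mathbb C[t_{12},t_{23}]\oplus\grt$. He also proved that every group-like solution of the pentagon equation is an associator, with possibly zero parameter.

The graded dual of $A$ is the algebra of polynomials on $H^3(\ft)$ modulo the Maurer--Cartan equations of a minimal $L_\infty$-model of $L'$. We must show that these equations vanish. Those of weight $N+1$ involve only coordinates of weight at most $N$. By induction, and by homotopy invariance of Maurer--Cartan elements up to gauge, it is enough to prove the following: every Maurer--Cartan element of $L'/L'_{>N}$ lifts to one of $L'/L'_{>N+1}$.

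Choose any $1$-form $\alpha$ lifting it. The obstruction is the class of the curvature of $\alpha$, which has weight $N+1$. By Lemma \ref{lambda} this class vanishes if the curvature has integral zero on the pentagon $K_4$. Let $\Phi$ be the holonomy of $\alpha_3$ along the interval $K_3$. The holonomies along the sides of $K_4$ are the five cofaces of $\Phi$. On $K_4$ the connection is gauge equivalent to a central form of weight $N+1$. So $\Phi$ solves the pentagon equation up to weight $N$, and by Stokes' formula its defect in weight $N+1$ is, up to sign, the integral of the curvature. We can change $\Phi$ arbitrarily in weight $N+1$ by changing $\alpha$. Thus it suffices to show that a solution $\Phi$ up to weight $N$ is the truncation of a true solution.

By induction $\Phi$ agrees below weight $N$ with a true solution $\Phi'$. Their difference $\psi$ in weight $N$ is a cocycle. If $N=1$, then $\psi=0$. If $N=2$, a suitably rescaled associator has the required coefficient of $[t_{12},t_{23}]$. If $N\ge3$, then $\psi\in\grt$, and we act by $\exp\psi$ on the associator $\Phi'$ \cite{Dri}.
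\end{proof}

The Deligne--Drinfeld conjecture states that $\grt$ is free on one generator in each odd weight at least $3$. Proofs appear in the recent preprints \cite{OAI,Wil,Hir}. Granting it, the series above is $1/(1-x^2-x^3)$, Zagier's series for multiple zeta values.

Finally we show that the associated graded cannot be removed from Theorem \ref{main}.

\begin{prop}\label{sharp}
For $R=\Q$ and every $n\ge2$, the graded operads $\PP$ and $\TT(M)$ are not isomorphic.
\end{prop}
\begin{proof}
An isomorphism would give a section of $I\to M$ commuting with the cofaces. Then $H^{m+1}(\PP_m)\to H^{m+1}(M_m)$ would be onto for all $m\geq1$.

We first show that the source vanishes for $m\ge3$. Replace $\PP$ by $C(\ft)$ and filter by word length. By the Eilenberg--Zilber theorem, $H^j(\PP_m)$ is a subquotient of the span of the products of classes in $H^{j_a}(\ft_{m_a})$ with $m=\sum m_a$ and $j=m+\sum(j_a-1)$. For $j=m+1$ there must be a single factor, with $j_1=2$. But $\ft_m(2)=0$ for $m\ge3$.

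Now consider the target. The element $v=[t_{12},t_{23}]$ spans $N^3\ft_2$. It is non-zero in $H^3(\ft_2)\subset A_2$, because $N^4\ft_2=0$ and $\delta\ft(2)=0$. The action of $c$ on $H^3(\ft)$ is given by $\mathrm{ad}\,c_3$, which is zero for $n$ even. For $n$ odd, $(\mathrm{ad}\,c_3)^2$ is a derivation. It kills the generators $c_3,t_{12},t_{23}$, since each of them satisfies $[c_3,t]=[t,t]$ and $[t,[t,t]]=0$. In both cases either $v$ or $[c_3,v]$ is a non-zero element of the kernel of $c$. By \eqref{wang}, $H^{m+1}(M_m)\ne0$ for $m=3$ or $m=4$, a contradiction.
\end{proof}

\end{document}
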